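\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ER}{\exists\mathbb{R}}

\title{Recognition of Point Visibility Graphs\\ with Few Colors and Few Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{point visibility graph} of a finite planar set joins two points when no third point of the set lies between them. Cardinal and Hoffmann proved that recognizing these graphs is complete for the existential theory of the reals.

We prove that the problem remains complete for $5$-colorable graphs whose realizations all lie on three lines, apart from a single point. This holds even if the input arises by adding one edge to a visibility graph that is given with coordinates. The extra point is essential: on three lines, recognition is NP-complete and integer coordinates always suffice.

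We also show that recognition is NP-hard for $4$-colorable graphs, while it is known to be polynomial for $3$-colorable graphs. Finally, Hilbert's tenth problem over the rationals reduces in polynomial time to recognizing $5$-colorable visibility graphs of points on a grid.
\end{abstract}

\section{Introduction}

Two points of a finite set $P\subset\R^2$ \emph{see} each other if no point of $P$ lies strictly between them. This relation defines the \emph{point visibility graph} (PVG) of $P$, and $P$ is called a \emph{realization} of that graph. The \emph{recognition} problem asks whether a given graph has a realization. Cardinal and Hoffmann~\cite{CH} proved that it is complete for $\ER$, the class of problems that reduce in polynomial time to the solvability of polynomial equations over the reals.

Their reduction draws an arithmetic computation on a family of rays whose number grows with the input, and it comes with no bound on the chromatic number or the clique number. Such bounds are severe restrictions for a PVG, since every two points of the same color need a third point between them. It is therefore natural to ask how many colors, and how many lines, are needed to make recognition hard.

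\subsection{Our results}

The main result, Theorem~\ref{thm:main}, states that recognition is $\ER$-complete for graphs $G$ with all of the following properties:
\begin{itemize}
\item $G$ is given with a proper $5$-coloring;
\item every realization of $G$ has all points but one on three lines;
\item a rational realization of $G$ minus one edge is given.
\end{itemize}
The second property is best possible unless $\mathrm{NP}=\ER$, because realizability on three lines is in NP (Theorem~\ref{thm:three}).

A second reduction shows that recognition is NP-hard for $4$-colorable graphs (Theorem~\ref{thm:four}). Hence, unless $\mathrm{P}=\mathrm{NP}$, recognition of graphs with chromatic number at most $k$ is polynomial exactly when $k\le3$. The same holds for the clique number. We do not determine whether the problem is already $\ER$-hard for four colors.

The main reduction is valid over all subfields of $\R$ at once. Together with the recently announced negative solution of Hilbert's tenth problem over $\Q$~\cite{OAI}, it shows that realizability on a grid is undecidable for the graphs described above.

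\subsection{Related work and Connections}

Ghosh and Roy~\cite{GR} placed recognition in $\ER$, and Roy~\cite{Roy} proved NP-hardness. To our knowledge, the theorem of Cardinal and Hoffmann, which builds on the work of Mn\"ev~\cite{Mnev} and Shor~\cite{Shor}, is the strongest earlier hardness result; see also the compendium~\cite{SCM}.

K\'ara, P\'or, and Wood~\cite{KPW} showed that a PVG is $3$-colorable if and only if it has no $K_4$, and that all such PVGs are planar. Planar PVGs can be recognized in linear time~\cite{GR}. This gives the polynomial side of the threshold above. Diwan and Roy~\cite{DR} studied the coloring of a \emph{given} point set, which is polynomial for four colors and NP-complete for five. We borrow from their reduction the idea of keeping the chromatic number small by using three lines, with the blockers on the middle one. In our setting the points are not given, so the graph itself has to force the lines and the blockers.

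Several other ingredients have precedents. Identifying blockers by counting non-crossing sightlines is the idea behind the fans of~\cite{CH}. Lemma~\ref{lem:path} is the usual triangulation bound for blocking sets, see~\cite{Mat}. Homogeneous systems are used to move solutions close to a known point in~\cite{Sch}. Systems whose variables take distinct values appear in~\cite{Shor,KMM}, and Dorfer et al.~\cite{DHKMV} obtain them by splitting variables and introducing free offsets, much as we do in Section~\ref{sec:normal}.

\subsection{Outline of the paper}

Section~\ref{sec:zigzag} describes graphs whose realizations must have the shape of the letter Z. Section~\ref{sec:normal} gives a normal form for polynomial systems, and Section~\ref{sec:main} combines the two. Section~\ref{sec:four} treats four colors. Section~\ref{sec:grid} contains the upper bound for three lines and the consequences for grids.

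\subsection{Notation}

A vertex and the point representing it have the same name. A point \emph{blocks} a pair of points if it lies strictly between them. The \emph{sides} of a line are open halfplanes. The letter $F$ denotes a subfield of $\R$, and a realization is \emph{over $F$} if its coordinates lie in $F$.

\section{Point visibility graphs preserving three lines}\label{sec:zigzag}

\subsection{Preliminary observations}

\begin{lemma}\label{lem:path}
Let $S$ induce a path in a PVG. If $S$ is not collinear in a realization, then at least $|S|-2$ points outside $S$ block pairs of points of $S$.
\end{lemma}
\begin{proof}
A triangulation with vertex set $S$ has at least $2|S|-3$ edges. Their interiors are pairwise disjoint and avoid $S$. At most $|S|-1$ of them are edges of the PVG, and each of the others needs its own blocker.
\end{proof}

We will also use two immediate facts about a line $\ell$. A point on $\ell$ sees at most two points of $\ell$. Among the points on one side of $\ell$, one closest to $\ell$ sees all points of $\ell$.

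\subsection{Zigzags}

Let $A,B,C$ be finite sets of positive numbers. Their \emph{zigzag} consists of the corners $w=(0,0)$ and $u=(0,1)$ and the points
\[
(-1/a,\,1)\quad(a\in A),\qquad \Bigl(0,\,\frac b{1+b}\Bigr)\quad(b\in B),\qquad (c,\,0)\quad(c\in C).
\]
It may contain one further point $p=\bigl(\frac{\beta}{1+\alpha},\frac{\alpha}{1+\alpha}\bigr)$, where $\alpha,\beta>0$. We refer to points by their \emph{parameters} $a,b,c$. Thus $A,B,C$ are disjoint as sets of points, even when they share numbers.

\begin{observation}\label{obs:triples}
Apart from triples on one of its three lines, a zigzag has exactly the following collinear triples, each listed in its order along the line:
\[
\begin{array}{lll}
a,b,c\ \text{ if } b=ac;\quad & b,p,c\ \text{ if } \alpha/b+\beta/c=1;\quad & u,p,c\ \text{ if } c=\beta;\\[2pt]
a,b,p\ \text{ if } b=\beta a+\alpha;\quad & a,p,c\ \text{ if } c=\beta+\alpha/a.
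\end{array}
\]
\end{observation}
\begin{proof}
Such a triple has at most one point on each of the three lines. The line through the points with parameters $b$ and $c$ is $X/c+Y(1+1/b)=1$, and the conditions not involving $u$ follow by substitution. The line through $u$ and $p$ meets the $X$-axis at $(\beta,0)$. The line through $w$ and $p$ misses $A$.
\end{proof}

Now consider an abstract graph whose vertices are partitioned into sets $A,B,C$, two vertices $u,w$, and possibly a vertex $p$. Put $C^+=C\cup\{p\}$ if $p$ is present, and $C^+=C$ otherwise. We call it a \emph{zigzag graph} if the following hold.
\begin{enumerate}
\item[(Z1)] The sets $A'=A\cup\{u\}$, $B'=B\cup\{u,w\}$, and $C'=C\cup\{w\}$ induce paths. The vertex $u$ is an end of the first two, and $w$ is an end of the last two.
\item[(Z2)] $|A|\ge|B|+|C|+4$, $|B|\ge|C|+2$, and $|C|\ge3$.
\item[(Z3)] Every vertex outside $A'$ has at least three neighbors in $A$. Every vertex of $C^+$ has at least three neighbors in $B$ and a non-neighbor in $A$.
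\item[(Z4)] The end $a_0\ne u$ of $A'$ has both a neighbor and a non-neighbor in $C$. If $p$ is present, then $u$ has a non-neighbor in $C$.
\end{enumerate}

\begin{lemma}\label{lem:zigzag}
Every realization over $F$ of a zigzag graph can be mapped, by a projective transformation preserving visibility, to a zigzag with parameters in $F$ and $\min A=\min C=1$. Each vertex takes the role indicated by its name. The parameters increase along the paths, towards $u$ in $A$ and $B$, and away from $w$ in $C$.
\end{lemma}
\begin{proof}
There are fewer than $|A'|-2$ points outside $A'$, so $A'$ lies on a line $\ell_A$ by Lemma~\ref{lem:path}. By (Z3) no other point is on $\ell_A$, and so $A'$ appears in the order of its path. The only vertex that can be adjacent to all of $A'$ is the neighbor of $u$ in $B$. Hence only one side of $\ell_A$ contains points.

It follows that no point of $A$ blocks a pair in $B'$. Since $|C^+|<|B'|-2$, the set $B'$ lies on a line $\ell_B$. This line meets $\ell_A$ in $u$ and contains no point of $C^+$ by (Z3). Thus $B'$ also appears in the order of its path.

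The set $A$ lies on one side of $\ell_B$. If this side contained points of $C^+$, then one closest to $\ell_A$ among them would see all of $A$, contrary to (Z3). So $C^+$ lies on the other side, and the only point outside $C'$ that can block a pair in $C'$ is $p$. Since $|C'|-2\ge2$, the set $C'$ lies on a line $\ell_C$, which meets $\ell_B$ in $w$. If $p$ is present, then it is the only possible blocker between $u$ and its non-neighbor in $C$, so it is on the same side of $\ell_C$ as $u$. In particular, $C'$ appears in the order of its path.

The point $a_0$ is not on $\ell_C$, for otherwise $w$ would block it from all of $C$. It is therefore blocked from its non-neighbor in $C$ by $p$ or by a point of $B$. Hence $a_0$, and with it all of $A$, is on the same side of $\ell_C$ as $u$.

Choose affine functions $f_A,f_B,f_C$ with coefficients in $F$ that vanish on the respective lines, such that $f_A(w)>0$, $f_C(u)>0$, and $f_B>0$ on $C$. They are linearly independent, and $f_A+f_C$ is positive on all points of the realization. Thus the projective map $(f_B,f_C)/(f_A+f_C)$ preserves visibility. Its image is a zigzag, with parameters $-f_C/f_B$ on $A$ and $f_B/f_A$ on $C$. Rescaling $f_C$ and $f_A$ gives $\min A=\min C=1$.
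\end{proof}

\section{Arithmetic near a known solution}\label{sec:normal}

A reduction has to specify every collinearity without knowing a solution of the polynomial system. We achieve this by constructing a system with a known solution, and asking whether one particular equation can be violated while all others are kept.

\begin{lemma}\label{lem:normal}
Given a system $\Sigma$ of polynomial equations with integer coefficients, one can compute in polynomial time a set $V$ of variables, a subset $L\subseteq V$, and pairwise distinct rational \emph{base values} in $(0,1)$ for the variables, with polynomially bounded denominators, as follows. Let $E$ consist of all equations
\[
x\cdot y=z\quad(x\in L,\ y,z\in V),\qquad x+y=1\quad(x,y\in V)
\]
that the base values satisfy. Then $E$ contains an equation $x+y=1$ in two different variables, and a designated product equation $e$, such that for every $F$:
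\begin{enumerate}
\item[(i)] If $\Sigma$ is solvable in $F$, then arbitrarily close to the base values there are solutions of $E\setminus\{e\}$ in $F$ that violate $e$.
\item[(ii)] If $E\setminus\{e\}$ has a positive solution in $F$ that violates $e$, then $\Sigma$ is solvable in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: a trivial solution.} By naming intermediate results, we may assume that the equations of $\Sigma$ have the forms $\xi_i+\xi_j=\xi_k$, $\xi_i\xi_j=\xi_k$, and $\xi_i=1$. Homogenize them with a new unknown $\xi_0$. Then $\Sigma$ is solvable in $F$ if and only if the homogeneous system has a solution in $F$ with $\xi_0\neq0$, and such a solution can be scaled to be arbitrarily small. In the unknowns $\eta_i=1+\xi_i$ the equations read
\[
\eta_i+\eta_j=\eta_k+1,\qquad \eta_i\eta_j+\eta_0+\eta_k=\eta_0\eta_k+\eta_i+\eta_j,\qquad \eta_i=\eta_0 .
\]
After adding ones to both sides, each of them equates two averages of four terms.

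We express this using only equations of the forms $\eta\eta'=\eta''$ and $\eta+\eta'=2$. The constant $1$ is an unknown $\iota$ with $\iota+\iota=2$. Equality is $\eta\iota=\eta'$. The average $m$ of $\eta$ and $\eta'$ is given by $m\lambda=\eta$, $m\lambda'=\eta'$, and $\lambda+\lambda'=2$. The resulting system is solved by setting all unknowns to $1$. Each of its solutions in $F$ with $\eta_0\ne1$ gives a solution of $\Sigma$ in $F$. Conversely, if $\Sigma$ is solvable in $F$, then there are such solutions with all unknowns arbitrarily close to $1$.

\emph{Step 2: distinct base values.} Let $J$ be the number of equations $\eta+\eta'=2$. A \emph{fresh prime} is the least prime larger than $2J+3$ that has not been used yet. The set $V$ will consist of the variables introduced from now on.

Take a variable $h$ with $h+h=1$ and base value $1/2$. For the $j$th equation $\eta+\eta'=2$, take six variables $s_i,\bar s_i$ $(i=1,2,3)$, and replace the equation by $s_i+\bar s_i=1$ and
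\[
\bar s_1=\bar s_2\bar s_3,\qquad h\eta s_1=s_2\bar s_3,\qquad h\eta' s_1=s_3 .
\]
The sum of these three equations is $\bar s_1+s_1(\eta+\eta')/2=1$, which implies $\eta+\eta'=2$ when $s_1>0$. Conversely, if $\eta+\eta'=2$ and $\eta,\eta'$ are near $1$, then the new equations are solved by
\[
s_1=\frac2{n+2},\qquad s_2=\frac{\eta}{n+\eta},\qquad s_3=\frac{\eta'}{n+2},\qquad\text{where } n=2j+1.
\]
We obtain the base values by putting $\eta=\eta'=1$. As $n\ge3$ is odd, the base values of all the $s_i$, over all $j$, are distinct and less than $1/2$.

Next, substitute $\mu/(h\nu)$ for each unknown $\eta$, where $\mu,\nu$ are new variables with base values $1/(2\pi)$ and $1/\pi$ for a fresh prime $\pi$. After clearing denominators, every equation other than those of the form $x+y=1$ has the form $x_1\cdots x_k=y_1\cdots y_l$ with $1\le k,l\le4$.

\emph{Step 3: products of two factors.} Replace each equation of the latter form by
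\[
f_{i-1}x_i=f_i\ \ (1\le i\le k),\qquad g_{i-1}y_i=g_i\ \ (1\le i\le l),\qquad f_kg_0=z,\qquad g_lf_0=z,
\]
where $f_i,g_i,z$ are new. The base values of $f_0$ and $g_0$ are the reciprocals of two fresh primes, and they determine the others.

\emph{Step 4: the set $L$.} Add the equation $h\nu_0=\mu_0$, which expresses $\eta_0=1$. Then replace each product equation $xy=z$ by
\[
\rho_0x=\rho_1,\qquad \rho_1y=\rho_2,\qquad \rho_0z=\rho_2,
\]
where $\rho_0,\rho_1,\rho_2$ are new and the base value of $\rho_0$ is the reciprocal of a fresh prime. Let $L$ consist of all the variables $\rho_0$ and $\rho_1$. Let $e$ be the third of the equations replacing $h\nu_0=\mu_0$.

For positive values, the replacements in Steps 3 and 4 imply the equations they replace. Conversely, a solution extends continuously and over $F$ to the new variables if we keep $f_0,g_0,\rho_0$ at their base values. Given the other equations, $e$ is equivalent to $\eta_0=1$. So (i) and (ii) hold for the equations we have written down. Each base value is a product of boundedly many fractions with polynomially bounded terms.

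It remains to show that the base values are distinct and satisfy no further equations of the two forms. No fresh prime divides a numerator. Each group of variables introduced with fresh primes has one of these primes in every denominator, and so its values differ from all earlier ones. Within a group, we have $\nu>\mu$ and $\rho_0>\rho_1>\rho_2$; the $f_i$ and the $g_i$ are strictly decreasing, and the two primes distinguish $f_i$, $g_j$, and $z$. Thus all base values are distinct.

If $x+y=1$ holds for the base values, then one of the two is at least $1/2$. That variable is $h$ or some $\bar s_i$, and by distinctness the equation is one of ours. Suppose that $xy=z$ holds with $x\in L$. Every denominator has at most one prime factor from Step 4, counted with multiplicity. Hence $y$ is not a variable of Step 4, and $z$ belongs to the same triple $\rho_0,\rho_1,\rho_2$ as $x$. Since $z<x$, distinctness shows again that the equation is one of ours.
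\end{proof}

\section{$\ER$-completeness for five colors}\label{sec:main}

We place a geometric progression on each line of a zigzag. The progression in $B$ blocks the one in $A$ from the one in $C$, so that these two can share a color. The variables sit between consecutive terms. Products are computed by the three lines, as in the theorem of Menelaus, and all sums are computed by the point $p$.

\begin{theorem}\label{thm:main}
Given a system $\Sigma$ of polynomial equations with integer coefficients, one can compute in polynomial time a graph $G$, a proper $5$-coloring of $G$, and a rational realization of $G$ minus one edge, such that
\begin{enumerate}
\item[(a)] every realization of $G$ has all points but one on three lines;
\item[(b)] for every subfield $F$ of $\R$, the graph $G$ has a realization over $F$ if and only if $\Sigma$ is solvable in $F$.
\end{enumerate}
In particular, PVG recognition is $\ER$-complete for such inputs.
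\end{theorem}

\subsection{The construction}

Apply Lemma~\ref{lem:normal} and replace every variable by its reciprocal. The base values now exceed $1$, and the equations of $E$ read $xy=z$ and $1/x+1/y=1$. We identify each variable with its base value. Let $H$ bound all numerators and denominators, and put
\[
K=10H^2,\qquad r=4K^2,\qquad M=3r,\qquad N=5M.
\]
For a number $q\in[1+\frac1{2K},1+\frac1K]$, to be chosen below, let
\[
\gamma=q^r,\qquad d_i=q^{i+1}-1/\gamma,\qquad T=\{\gamma+1\}\cup\{x,\ \gamma x,\ \gamma^2x+1: x\in V\}.
\]
We call the intervals $(q^i,q^{i+1})$, $i\ge0$, \emph{gaps}. Since $\gamma>2K$, we have $1/\gamma<q-1$. So both $d_i$ and $q^{i+1}/d_0$ lie in the gap $(q^i,q^{i+1})$.

Any two of the numbers $1,x,\gamma,\gamma x,\gamma^2,\gamma^2x,\gamma^3$, where $x$ ranges over $V$, differ by a factor of at least $1+H^{-2}>q^5$. Adding $1$ to $\gamma$ or to $\gamma^2x$ changes it by a factor less than $q$. Therefore
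\begin{equation}\label{eq:sep}
\text{any two elements of $T\cup\{1,q^M\}$ differ by a factor greater than $q^4$.}
\end{equation}

Regard the numbers $q^i$, $d_i$, $q^{i+1}/d_0$ for $0\le i\le M+N$, and the elements of $T$, as rational functions of $q$. For all $a,b,c$ in this list, consider the equation $a=b$ and the five equations of Observation~\ref{obs:triples} with $\alpha=1$ and $\beta=\gamma$. These are polynomially many equations of polynomial degree. By testing polynomially many equally spaced rationals, we find a value of $q$ that satisfies only those which are identities. In particular, no element of $T$ is a power of $q$.

Let $Z$ be the zigzag with $\alpha=1$, $\beta=\gamma$, and the following sets.
\begin{itemize}
\item $A$ consists of $q^0,\dots,q^N$, the numbers $\gamma x$ for $x\in L$, and the \emph{filler} $d_i$ in each gap $(q^i,q^{i+1})$, $i<N$, that is still empty.
\item $B$ consists of $q^0,\dots,q^{M+N}$ and $T$.
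\item $C$ consists of $q^0,\dots,q^M$, the set $T$, and the \emph{filler} $q^{j+1}/d_0$ in each gap $(q^j,q^{j+1})$, $j<M$, that is still empty.
\end{itemize}
The numbers $\gamma$ and $\gamma+1$ are consecutive in $C$, so the only pair in $A\times C$ blocked by $p$ is $(1,\gamma+1)$. Hence $(a,c)\in A\times C$ is blocked in $Z$ if and only if $ac\in B$. If $e$ is the equation $xy=z$, we define $G$ as the PVG of $Z$ together with an edge between $\gamma x\in A$ and $y\in C$.

\begin{lemma}\label{lem:color}
The graph $G$ is a $5$-colorable zigzag graph.
\end{lemma}
\begin{proof}
In both $A$ and $C$, powers of $q$ alternate with other points. Give color 1 to the powers in $A$ and $C$; this is proper because their products lie in $B$. Give color 2 to $p$ and the other points $a\in A$; this is proper because $\gamma a+1\in B$ for each of them. Give color 3 to the other points of $C$, and colors 4 and 5 to the path $B'$.

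Condition (Z1) is clear. Condition (Z2) follows from $|A|=2N+1$, $|C|=2M+1$, and $M+N<|B|\le 2M+N+1$.

For (Z3), the points of $B\cup\{w\}$ see all of $A$. Above $q^M$, the set $B$ contains only powers of $q$. So for $M\le i<N$, the point $d_i\in A$ sees the powers in $C$, and $q^i\in A$ sees the rest of $C^+$. Every point of $C^+$ sees all but at most one point of $B$. The point $d_0\in A$ is blocked from $p$ and from the fillers of $C$, and $1\in A$ is blocked from the rest of $C$.

Finally, $1\in A$ sees the fillers of $C$, and $p$ blocks $u$ from $\gamma\in C$. This gives (Z4).
\end{proof}

\subsection{From solutions to realizations}

\begin{lemma}\label{lem:complete}
If $\Sigma$ is solvable in $F$, then $G$ has a realization over $F$.
\end{lemma}
\begin{proof}
Take a solution as in Lemma~\ref{lem:normal}(i), and substitute it for the base values in the parameters $x$, $\gamma x$, and $\gamma^2x+1$. All other points stay fixed. If the solution is close enough to the base values, then no new collinear triple arises, and triples that stay collinear keep their order. We determine which triples of Observation~\ref{obs:triples} stay collinear.

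By the choice of $q$, each of them comes from an identity of rational functions. The parameter of a fixed point has leading coefficient $1$, while that of a moving point has its variable $x>1$ as leading coefficient. At $q=1$, the fillers of $A$ have a zero and the fillers of $C$ have a pole. All other parameters are monomials or binomials with positive coefficients.

\emph{Triples with $b=ac$.} If one of $a,c$ is a filler, then so is the other. In this case $b$ has leading coefficient $1$, and nothing moves. Otherwise $a$ is a monomial. If $c$ is a binomial, then so is $b$, and the constant terms show that $a=1$ and $b=c$. Such a triple survives. If $c$ is a monomial, then the coefficients satisfy either a trivial equation or a product equation of $E$. The triple survives unless that equation is $e$, say $xy=z$. Then $a=\gamma x$ and $c\in\{y,\gamma y\}$. Since $\gamma^2z\notin B$, the only triple lost is $\gamma x,y,\gamma z$.

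\emph{Triples with $1/b+\gamma/c=1$,} that is, $(b-1)(c-\gamma)=q^r$. If $c$ is a filler, then $b$ takes the value $1$ at $q=1$. So $b$ is a power of $q$, and nothing moves. Otherwise both factors are polynomials, hence monomials of degree at most $r$. This leaves $b=c=\gamma+1$, or $b=x$ and $c=\gamma y$ with $1/x+1/y=1$. These triples survive.

\emph{Triples with $b=\gamma a+1$.} The leading coefficients of $a$ and $b$ agree. Either nothing moves, or $a=\gamma x$ and $b=\gamma^2x+1$. These triples survive too.

The remaining triples are $u,p,\gamma$ and $1,p,\gamma+1$, and they do not move. So the PVG gains exactly the edge that was added to form $G$.
\end{proof}

\subsection{From realizations to solutions}

\begin{lemma}\label{lem:sound}
If $G$ has a realization over $F$, then $\Sigma$ is solvable in $F$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:zigzag} we may assume that the realization is a zigzag. We keep the parameters in $Z$ as the names of the vertices, and write $[a]_A,[b]_B,[c]_C$ for their parameters in the given realization. These three maps are increasing, and $[1]_A=[1]_C=1$. Let $[B]$ be the image of the second map, and let $\alpha,\beta$ now be the parameters of $p$ in the given realization. Let $C^*$ be $C$ without its fillers. As a set of numbers, $C^*$ is the initial part $B\cap[1,q^M]$ of $B$.

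\emph{Step 1: a pair $(a,c)\in A\times C$ is non-adjacent if and only if $[a]_A[c]_C\in[B]$.}
We must show that $p$ is never the only blocker of such a pair. A pair in $B'\times C$ not containing $w$ can be blocked only by $p$. Hence
\[
\beta=[\gamma]_C,\qquad \alpha/[\gamma+1]_B+\beta/[\gamma+1]_C=1 .
\]
Suppose that $p$ blocks $(a,c)$, and put $b=[a]_A[c]_C$. Then $\alpha/b+\beta/[c]_C=1$, so $[c]_C>\beta$ and $c\ge\gamma+1$. If $c=\gamma+1$, then $b=[\gamma+1]_B$. This proves the claim for $c\le\gamma+1$.

Applying it to the pairs $(1,c')$ with $c'\in C^*$ and $c'\le\gamma+1$, we see that all these $[c']_C$ lie in $[B]$. Counting them gives $[\gamma+1]_C\ge[\gamma+1]_B$. So $c>\gamma+1$ would imply $b<[\gamma+1]_B\le[\gamma+1]_C<b$, which is absurd.

\emph{Step 2: the progressions are preserved.} Consider the non-adjacent pairs
\[
(1,c)\ \text{ for } c\in C^*,\qquad\text{followed by}\qquad (q^i,q^M)\ \text{ for } 1\le i\le N .
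\]
There are $|B|$ of them, and their products increase strictly in the realization. So they use the points of $B$ in order:
\[
[c]_C=[c]_B\quad(c\in C^*),\qquad [q^i]_A[q^M]_C=[q^{M+i}]_B\quad(0\le i\le N).
\]
We write $[c]$ for the common value in the first equation. By \eqref{eq:sep}, the gap below $q^M$ contains no element of $T$. The same count therefore applies to the sequence of pairs $(1,c)$ for $c\in C^*\setminus\{q^M\}$, then $(q^i,q^{M-1})$ for $1\le i\le N$, and finally $(q^N,q^M)$. Comparing the two sequences gives $[q^i]_A[q^{M-1}]=[q^{i-1}]_A[q^M]$. Thus $[q^i]_A=Q^i$ for some $Q>1$.

For $0\le j\le M$, the $N+1$ numbers $Q^i[q^j]$ lie in $[B]$. Since $N+1>|C^*|$, the largest of them is $Q^i[q^M]$ for some $1\le i\le N$. So $[q^M]/[q^j]=Q^{N-i}$. As $[1]=1$, every $[q^j]$ is a power of $Q$, and $[q^M]=Q^m$ with $m<N$. The pairs $(q^i,1)$ show that $Q^0,\dots,Q^m\in[B]$.

For $t\in T$ we have $qt\notin B$ by \eqref{eq:sep}. Thus $(q,t)$ is an edge, $Q[t]\notin[B]$, and $[t]$ is not a power of $Q$. Consequently $Q^0,\dots,Q^m$ are exactly the numbers $[q^0],\dots,[q^M]$. It follows that $m=M$, and that each vertex $q^k$ has parameter $Q^k$, on each of the three lines.

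\emph{Step 3: the equations hold.} Put $\Gamma=Q^r=\beta$. By Step 2, a vertex in the gap $(q^i,q^{i+1})$ has its parameter in $(Q^i,Q^{i+1})$, and each such interval contains at most one element of $[B]$. The non-adjacent pairs $(\gamma,x)$ and $(\gamma x,1)$ therefore give
\[
[\gamma x]=\Gamma[x]\quad(x\in V),\qquad [\gamma x]_A=\Gamma[x]\quad(x\in L).
\]

Let $xy=z$ be an equation of $E$ other than $e$. The pair $(\gamma x,y)$ is non-adjacent, so $\Gamma[x][y]\in[B]$. The gaps containing $x$ and $y$ determine an integer $k<3r$ with $\gamma z\in(q^k,q^{k+2})$ and $\Gamma[x][y]\in(Q^k,Q^{k+2})$. By \eqref{eq:sep}, the number $\Gamma[x][y]$ is either $[\gamma z]$ or $Q^{k+1}$. In the second case $\Gamma^2[x][y]\in[B]$, so $(\gamma x,\gamma y)$ is non-adjacent. But this pair is an edge, because $\gamma^2z\notin B$. Hence $[x][y]=[z]$.

If $xy=z$ is the equation $e$, then $(\gamma x,y)$ is an edge, and so $[x][y]\ne[z]$.

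Let $1/x+1/y=1$ be an equation of $E$. The pairs $(x,\gamma y)$ and $(y,\gamma x)$ in $B\times C$ must be blocked by $p$, so
\[
\alpha/[x]+1/[y]=1=\alpha/[y]+1/[x].
\]
There is such an equation with $x\ne y$, and it forces $\alpha=1$. Thus all these equations hold. The numbers $1/[x]$ now satisfy the hypothesis of Lemma~\ref{lem:normal}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $Z$ has polynomially many points, with rational coordinates of polynomial length. So $Z$, $G$, and the coloring can be computed in polynomial time. Part (a) follows from Lemmas~\ref{lem:zigzag} and~\ref{lem:color}, and part (b) from Lemmas~\ref{lem:complete} and~\ref{lem:sound}. Taking $F=\R$ gives $\ER$-hardness, and membership in $\ER$ is known~\cite{GR}.
\end{proof}

\section{NP-hardness for four colors}\label{sec:four}

We now use zigzags without the point $p$, and replace all parameters by their logarithms. A pair $(a,c)$ is then blocked if and only if $a+c\in B$.

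\begin{theorem}\label{thm:four}
PVG recognition is NP-hard for graphs that are given with a proper $4$-coloring and whose realizations all lie on three lines.
\end{theorem}
\begin{proof}
It is NP-complete to decide whether $k$ given strings over a two-letter alphabet have a common supersequence of length at most $n$~\cite{RU}. We may assume that $n$ is positive and at most the total length of the strings. Take the alphabet $\{2,4\}$, and \emph{double} each string by replacing every letter $x$ with the two letters $x,x-1$. Put
\begin{gather*}
s=2k+12,\qquad M=(4n+4)(s+2),\qquad t=M+2n(M+2k),\\
D=24t,\qquad K=2t(M+1)+1,\qquad N=(K+1)D.
\end{gather*}
Let $I$ be the set of integers not congruent to $1$ modulo $D$, and let $\pi(i)=|I\cap[0,i]|$. Note that $\pi(N)=N-K$.

\emph{The graph.} The path $C'$ is $w,c_0,\dots,c_M$. The set $B$ has $N-K+t$ vertices. The path $A'$ starts with $a_0,\dots,a_N$, continues with one \emph{letter vertex} for each position of each doubled string, in order, and ends with $u$. We join $A$ completely to $B\cup\{w\}$, and $C$ completely to $B\cup\{u\}$. The edges between $A$ and $C$ are as follows.
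\begin{itemize}
\item For $i\le N$, the vertex $a_i$ is adjacent to $c_j$ if $i+j\notin I$.
\item A vertex with letter $x$ in the $r$th string is adjacent to $c_j$ for $j=2(k-r)+x$ and $j=2(k-r)+3x$. Both indices are at most $s$.
\end{itemize}
Every edge within $A\cup C$ joins vertices whose indices along their paths have different parity. With two more colors for $B'$, we obtain a $4$-coloring. Conditions (Z1)--(Z4) hold: we have $K\ge t+M+4$, each $c_j$ has at least $K$ neighbors and some non-neighbor in $A$, and $a_0$ is adjacent to $c_1$ but not to $c_0$. So Lemma~\ref{lem:zigzag} applies.

\emph{From a supersequence to a realization.} Pad a common supersequence to length $n$, double it to get $x_1\cdots x_{2n}$, and embed each doubled string in it. Put $\theta_l=l/(2n+1)$, $a_i=i$, and $c_j=j$. A letter vertex of the $r$th string that is embedded at position $l$ gets the parameter $N+2r+\theta_l$. Let $B$ contain $I\cap[0,N+M]$ and, for each $l$, the numbers
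\[
N+\theta_l+i\qquad(1\le i\le M+2k+2,\quad i\ne 2k+x_l,\ 2k+3x_l).
\]
These are at most $N-K+t$ numbers, and they block exactly the required pairs. The remaining points of $B$ get parameters larger than all sums $a+c$.

\emph{Every realization contains a progression.} Consider a realization as a zigzag, with $c_0=0$. We claim that $c_j=jc_1$ for $j\le M-2$.

For $i\le N$ with $i+j\in I$, let $\delta(i,j)$ be the rank of $a_i+c_j$ in $B$, counted from $1$, minus $\pi(i+j)$. For fixed $j$, this is nondecreasing in $i$. Its first value is at least $-M$ and its last value is at most $t$, so it changes at most $2t$ times. The $K$ windows $[\mu-6t,\mu+6t]$ with $\mu=D+1,2D+1,\dots,KD+1$ are disjoint. Since $K>2t(M+1)$, in one of them $\delta(i,j)$ depends only on $j$. Call this value $\delta_j$.

The ranks of $a_{\mu+1}+c_j$ increase with $j$, so $\varepsilon_j=\delta_j-\delta_0$ lies between $0$ and $2t$. Write $a(i)=a_{\mu+i}$. For $|i|\le6t$ and $i+j\ne0$, the rank of $a(i)+c_j$ is a constant plus $i+j+\varepsilon_j$, reduced by $1$ if $i+j>0$. Comparing with the ranks for $j=0$, we obtain, for indices in the window,
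\begin{align}
a(i)+c_j&=a(i+j+\varepsilon_j)&&\text{if } i+j>0,\label{eq:shift}\\
a(-j-1)+c_j&=a(\varepsilon_j)&&\text{if }\varepsilon_j>0.\notag
\end{align}
Suppose that $\varepsilon_j>0$ for some $j\le M-2$. Adding first $c_j$ and then $c_M$ to $a(-j-1)$ gives $a(\varepsilon_j+M+\varepsilon_M)$. Adding them in the other order gives $a(\varepsilon_j+M+\varepsilon_M-1)$. All indices used have absolute value at most $5t$, so this is a contradiction. Hence $\varepsilon_j=0$ for $j\le M-2$, and the claim follows from \eqref{eq:shift}. We scale all parameters so that $c_1=1$.

\emph{From a realization to a supersequence.} Let $a$ be a vertex with letter $x$ in the $r$th string. Define its \emph{type} as $(z,x)$, where $z=a+2(k-r)$. Among $a,a+1,\dots,a+M-2$, exactly $z+x$ and $z+3x$ are missing from $B$, and these two numbers determine the type. The \emph{tail} $\{a+j:s<j\le M-2\}$ of $a$ is contained in $B$.

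If the tails of $a\le a'$ meet, then $a'-a$ is an integer less than $M-2-s$. The two missing numbers of $a'$ are then missing numbers of $a$, and so the types agree. Thus vertices of different types have disjoint tails. All tails lie above $a_N$, while the pairs $(a_i,c_0)$ use $N-K$ points of $B$ that are at most $a_N$. At most $t$ points remain for the tails. Since $(2n+2)(M-2-s)>t$, there are at most $2n+1$ types.

So for one of the two parities, at most $n$ types have a letter of that parity. List these types by nondecreasing $z$. Along each string $z$ increases strictly. The letters in the list, increased by $1$ if they are odd, therefore form a common supersequence of the original strings.
\end{proof}

\section{Visibility graphs of points on three lines and on a grid}\label{sec:grid}

We first show that the point off the three lines in Theorem~\ref{thm:main} cannot be spared.

\begin{theorem}\label{thm:three}
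Deciding whether a graph has a realization on three lines is NP-complete. Every graph with such a realization has one with integer coordinates.
\end{theorem}
\begin{proof}
Hardness follows from Theorem~\ref{thm:four}. Collinear sets give paths, so consider a non-collinear set on three distinct lines. Lift each point $(X,Y)$ to the vector $(X,Y,1)$. The vectors span $\R^3$ and lie in three planes through the origin.

By Cramer's rule, the signs of the $3\times3$ determinants of a spanning set determine the sign patterns of its minimal linear dependencies. They therefore tell us, in polynomial time, whether the vectors are pairwise independent, whether they lie in an open halfspace, and which of them are positive combinations of two others. So any vectors with the same determinant signs give, by central projection, a realization of the same graph. If the vectors are rational, the realization can be chosen rational, and then scaled to be integral.

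Suppose that the three planes share a line. After a linear transformation and positive rescaling, each vector has one of the forms $\pm(1,0,t)$, $\pm(0,1,t)$, $\pm(1,1,t)$, or $\pm(0,0,1)$. Every determinant is an affine function of the numbers $t$, with small integer coefficients. Once the forms are fixed, prescribing the signs is a system of linear equations and strict inequalities. It has a rational solution if it has a real one.

Otherwise we may take the planes to be the coordinate planes. Every vector then has a zero entry, so the expansion of each determinant has at most two nonzero terms. Its sign is determined by the signs of the entries and by comparing the absolute values of these terms. Each comparison is a homogeneous linear condition, with small integer coefficients, on the binary logarithms of the absolute values of the nonzero entries. If these conditions have a real solution, then they have an integer solution, which gives rational vectors.

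In both cases the discrete data form a certificate of polynomial size, and linear programming verifies that they can be realized.
\end{proof}

With one more point the situation changes. Theorem~\ref{thm:main}, applied to the equation $\xi^2=2$, gives a $5$-colorable PVG on three lines and a point that has no realization on a grid. More generally, taking $F=\Q$ and scaling yields the following.

\begin{corollary}\label{cor:grid}
Solvability of polynomial equations over $\Q$ has a polynomial-time many-one reduction to deciding whether a graph is the PVG of a set of integer points. This holds even for $5$-colorable graphs whose realizations all have at most one point off three lines.
\end{corollary}

For unrestricted graphs, Cardinal and Hoffmann~\cite{CH} proved that one of these problems is decidable if and only if the other is, by enumerating a finite family of candidate graphs. A recent preprint~\cite{OAI} states that no algorithm decides whether a polynomial with integer coefficients has a rational zero. Given that result, which none of our proofs use, the problem in Corollary~\ref{cor:grid} is undecidable. By Theorem~\ref{thm:three}, it is in NP once the single exceptional point is forbidden.

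\end{document}
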